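\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Y}{\mathscr Y}
\newcommand{\tY}{\widetilde{\mathscr Y}}
\newcommand{\bY}{\overline{\mathscr Y}}
\newcommand{\mA}{\mathbb A}
\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mT}{\mathbb T}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\rG}{\mathrm G}
\newcommand{\nS}{\mathrm S}
\newcommand{\nT}{\mathrm T}
\newcommand{\sC}{\mathcal C}
\newcommand{\sR}{\mathcal R}
\newcommand{\Sy}{\mathsf S}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
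\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Double symmetric determinantal loci]{Geometry of double symmetric determinantal loci of arbitrary even rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono and Takagi related the double cover $\nT_4$ of the locus of quadrics of rank at most four to the Hilbert scheme of conics on a Grassmannian. We extend their diagram of contractions and flips to $\nT_r$ for every even $r\geq4$, with spinor varieties in place of conics. The Hilbert scheme component of spinor varieties is described by explicit toric charts. It always has a birational morphism onto $\nT_r$, and it is smooth if and only if $r\leq 8$.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

All varieties are complex. Let $V$ be a vector space of dimension $n+1$, and let $r=2k$ be an even integer with $4\leq r\leq n+1$.

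The quadrics of rank at most $r$ in $\mP(V)$ form the {\it symmetric determinantal locus} $\nS_r\subset\mP(\Sy^2V^*)$. A quadric of rank $r$ contains two families of $(n-k)$-planes. Each family is a copy of $\mathrm{OG}^+(k,2k)$ in $\rG(n+1-k,V)$, which we call a {\it spinor variety}. These are conics for $r=4$, Veronese threefolds for $r=6$, and quadratically embedded six-dimensional quadrics for $r=8$. The choice of a family defines the normal double cover $\nT_r\to\nS_r$. It is a $\mQ$-factorial Fano variety of Picard number one with
\begin{equation}\label{eq:K}
K_{\nT_r}=-k(n+1)H,
\end{equation}
where $H$ is the hyperplane class \cite[Proposition 2.5]{HT}. Its singular points are those of rank at most $r-2$ \cite[Subsection 2.2]{OR}.

For $r=4$, Hosono and Takagi \cite[Theorem 1.1]{HT} connected $\nT_4$ to a Grassmann bundle by a divisorial extraction and an (anti-)flip, and they showed that the Hilbert scheme of conics resolves $\nT_4$. Building on this and on \cite{CC}, Chung and Moon \cite{CM} found all the Mori models of the space of conics. Further results on conics are in \cite{CCM} and, for other homogeneous spaces, in \cite{KP}. For general $r$, a wonderful model of $\nS_r$ is constructed in \cite{CCM}, and $\nT_r$ is presented as a GIT quotient in \cite{OR}. To our knowledge, neither the diagram of \cite{HT} nor the Hilbert scheme of spinor varieties has been described for any $r\geq6$.

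We treat all even ranks. Let $\Y_0$ be the closure of the set of spinor varieties in the Hilbert scheme of $\rG(n+1-k,V)$, with its reduced structure. It is an irreducible component of the Hilbert scheme.

\begin{thm}\label{thm:main}
Let $r\geq4$ be even, let $n\geq r$, and set $\Y:=\nT_r$. There is a commutative diagram of birational maps
\[
\xymatrix{ & & & \Y_0\ar@{-->}[dl]\ar[dd]\\
\Y_3\ar[dr]\ar@{-->}[rr] & & \tY\ar[dl]\ar[dr] & \\
 & \bY & & \Y}
\]
with the following properties.
\begin{itemize}
\item $\tY$ and $\Y_3$ are $\mQ$-factorial and terminal, of Picard number two. The variety $\Y_3$ is a Zariski locally trivial bundle over $\rG(n+1-r,V)$ whose fiber is a Fano variety of Picard number one {\rm(Propositions \ref{prop:div}, \ref{prop:fib})}.
\item $\Y_3\to\bY$ and $\tY\to\bY$ are small contractions with non-trivial fibers $\mP^{n+1-r}$ and $\mP^{\binom r2-1}$ respectively. The map $\Y_3\dashrightarrow\tY$ is a flip, a flop or an anti-flip according as $(k-1)(n+2-r)-\binom r2$ is positive, zero or negative {\rm(Proposition \ref{prop:flip})}.
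\item $\tY\to\Y$ is an extremal divisorial contraction of discrepancy $n+2-r$ {\rm(Proposition \ref{prop:div})}.
\item $\Y_0\to\Y$ is a morphism, and it is an isomorphism over the smooth locus of $\Y$. The map $\Y_0\dashrightarrow\tY$ is an isomorphism over the points of rank at least $r-2$, and it is a morphism if and only if $r=4$ {\rm(Proposition \ref{prop:maps})}.
\item $\Y_0$ is smooth, and hence resolves $\Y$, if and only if $r\leq8$ {\rm(Theorem \ref{thm:local})}.
\end{itemize}
\end{thm}

For $r=4$ this is the diagram of \cite{HT} (Remark \ref{rem:four}). Our proofs also cover the remaining case $n=r-1$. There the last three items hold unchanged, $\Y_3=\bY$ is the Fano fiber itself, and $\tY\to\bY$ is divisorial.

The main work is to determine the local structure of $\Y_0$ itself, without normalizing. A {\it path} is a function $h\colon\{0,\dots,r\}\to\mZ$ with $h(0)=h(r)=0$ and $|h(j)-h(j-1)|=1$. We regard it as a vector in $\mZ^{r-1}$, whose standard basis we denote by $\delta_1,\dots,\delta_{r-1}$, and we put $\tau_j:=2\delta_j$. The hyperplanes orthogonal to the paths cut $\mR_{>0}^{r-1}$ into open {\it chambers}. For a chamber $\sigma$, let $\Pi_\sigma$ be the set of paths $h$ with $\langle b,h\rangle>0$ for $b\in\sigma$. Let $\Sigma_\sigma$ be the monoid generated by $\Pi_\sigma$ and $\tau_1,\dots,\tau_{r-1}$.

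\begin{thm}\label{thm:local}
Let $r\geq4$ be even and $n\geq r-1$.
\begin{enumerate}
\item The closed $\mathrm{GL}(V)$-orbits of $\Y_0$ correspond bijectively to the chambers $\sigma$, and $\Y_0$ is covered by the translates of open subsets
\[
X_\sigma\simeq\mA^{r(n+1)-\binom{r+1}2}\times\Spec\mC[\Sigma_\sigma].
\]
\item Every subscheme parametrized by $\Y_0$ has the Hilbert function of a spinor variety, and its ideal is generated in degrees one and two.
\item $\Y_0$ is smooth for $r\leq8$, singular for $r\geq10$, and not normal for $r\geq14$.
\end{enumerate}
\end{thm}

We do not decide whether $\Y_0$ is normal for $r=10,12$, and we do not study other components of the Hilbert scheme.

In Section \ref{sec:link} we construct $\tY$, $\bY$ and $\Y_3$ by variation of GIT, in the manner of \cite{HK}. In Section \ref{sec:deg} we find all flat limits of spinor varieties. The quadrics used there are of the same kind as the trace relations of \cite{KW} and the straightening laws of \cite{EM} for the full orthogonal Grassmannian, and our monomial basis is half of a set of orthogonal tableaux (cf.\ \cite{Pr}). The chambers appear because we follow only one of the two families. In Section \ref{sec:local} we construct the charts, on the pattern of the local structure theorem \cite{BLV}. The idea of completing a symmetric space inside a Hilbert scheme appears in \cite{Br}. The paths vanishing at all even places give the combinatorics of the orbit Hilbert scheme of $(\mZ/2)^{k-1}\subset\mathrm{SL}_k$, which Chiang and Roan \cite{CR} determined for $k=4,5$.

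\vspace{0.3cm}
\noindent\textbf{Notation:} We put $W:=V^*$ and $G:=\mathrm{GL}(W)$, fix a basis $e_1,\dots,e_{n+1}$ of $W$, and set $W_j:=\langle e_1,\dots,e_j\rangle$. The groups of diagonal, upper triangular and lower triangular matrices are $\mT$, $B$ and $B^-$. We write $[j]:=\{1,\dots,j\}$ and $\mN:=\mZ_{\geq0}$.

\section{{\bf Basics for $\nT_r$ and spinor varieties}}

\subsection{$\nT_r$ as a quotient}
For $\varphi\in\Hom(\mC^r,W)$ with columns $\varphi_i$, put $q:=\sum\varphi_i^2\in\Sy^2W$ and $\omega:=\varphi_1\wedge\dots\wedge\varphi_r$. Let $\wedge^jq$ be the matrix of $j\times j$ minors of the symmetric matrix $q$, so that $\wedge^rq=\omega^2$. The ring
\[
\sC:=\mC[\Hom(\mC^r,W)]^{\mathrm{SO}_r}
\]
is generated by the coordinates of $q$ and $\omega$. It is factorial, since $\mathrm{SO}_r$ is connected and semisimple. With $\deg q=1$ and $\deg\omega=k$ we have $\Y=\Proj\sC$ \cite[Subsection 2.2]{OR}.

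For $j<r$ let $f_j$ be the leading principal $j\times j$ minor of $q$, and let $f_r$ be the coefficient of $e_1\wedge\dots\wedge e_r$ in $\omega$. By classical invariant theory (see \cite{GW}), $\sC$ is a multiplicity free $G$-module whose $B^-$-eigenvectors are, up to scalars, the monomials in $f_1,\dots,f_r$. The simple submodules containing $f_{r-1}$ and $f_r$ are spanned by the coordinates of $\wedge^{r-1}q$ and of $\omega$.

The points of rank $r$ form the $G$-orbit $\Y^\circ$ of $o:=(e_1^2+\dots+e_r^2,\ e_1\wedge\dots\wedge e_r)$. All the maps in Theorem \ref{thm:main} will be the identity on $\Y^\circ$.

\begin{lem}\label{lem:arc}
Let $X$ be a projective $G$-variety with dense orbit $\Y^\circ$. Every point of $X$ is a translate of a limit $\lim_{s\to0}y(s)\cdot o$, where $y(s)\in\mT(\mC(\!(s)\!))$ satisfies $b_j:=\ord(y_{j+1}/y_j)\geq0$ for all $j<r$.
\end{lem}
\begin{proof}
The point is the limit of a $\mC(\!(s)\!)$-point of $\Y^\circ$. The corresponding symmetric matrix can be written as $g(s)\cdot\sum_{i\leq r}c_ie_i^2$ with $g(s)\in G(\mC[\![s]\!])$ and $\ord c_1\leq\dots\leq\ord c_r$. After a base change we have $c_i=y_i^2$. After changing the sign of $y_1$ if necessary, the $\mC(\!(s)\!)$-point is $g(s)y(s)\cdot o$.
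\end{proof}

\subsection{The component $\Y_0$}
Taking annihilators identifies $\rG(n+1-k,V)$ with $\rG(k,W)$. The spinor variety $S$ attached to $o$ becomes one of the two families of $k$-dimensional subspaces of $W_r$ isotropic for $x_1^2+\dots+x_r^2$. These subspaces sweep out the isotropic cone, so $S$ determines $o$. Hence $\Y^\circ$ is also the dense orbit of $\Y_0$.

Let $\mathcal U$ be the universal subbundle on $S$. The normal bundle of $S$ is an extension of $\mathcal U^*\otimes(W/W_r)$ by $\Sy^2\mathcal U^*$. By the Borel--Weil theorem, its space of sections has dimension at most $r(n+1-r)+\binom{r+1}2-1=\dim\Y$. Therefore $\Y_0$ is an irreducible component of the Hilbert scheme.

\subsection{Paths and characters}\label{sub:paths}
The $k$-subsets $I\subset[r]$ correspond bijectively to the paths by $h_I(j):=2|I\cap[j]|-j$, and $h_{[r]\setminus I}=-h_I$. We order paths pointwise. If $h\geq h'$, then $h-h'$ is a sum of $\tau_j$'s. Thus $\Pi_\sigma$ is upward closed, and it contains exactly one of $\pm h$ for each path $h$.

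Let $M\subset\mZ^{r-1}$ be the lattice generated by the paths. It contains the $\tau_j$. To $m\in M$ we attach the character
\[
\chi^m(y):=\prod_{j<r}(y_{j+1}/y_j)^{m(j)}
\]
of $\mT$. Writing $y_I:=\prod_{i\in I}y_i$, we have
\[
\chi^{h_I}=y_{[r]\setminus I}/y_I,\qquad t_j:=\chi^{\tau_j}=y_{j+1}^2/y_j^2 .
\]
The exponents of $y_1,\dots,y_r$ identify $M$ with the lattice of vectors in $\mZ^r$ of sum zero whose entries all have the same parity. The stabilizer of $o$ in $\mT$ is given by $y_1^2=\dots=y_r^2$ and $y_{[r]}=y_1^r$. Hence $\mT\cdot o=\Spec\mC[M]$, and this is the dense torus of
\[
A_\sigma:=\Spec\mC[\Sigma_\sigma].
\]
A one-parameter subgroup lying in $\sigma$ contracts $A_\sigma$ to its fixed point $0$. An arc as in Lemma \ref{lem:arc} has a limit in $A_\sigma$ whenever $b$ lies in the closure of $\sigma$.

\section{{\bf Birational geometry of $\Y$}}\label{sec:link}

\subsection{A bigraded ring}
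For $0\neq f\in\sC$ and generic $g\in G$, put
\[
\nu(f):=\tfrac12\ord_s f\bigl(g\cdot(e_1,\dots,e_{r-2},se_{r-1},se_r)\bigr).
\]
This is a $G$-invariant valuation with $\nu(f_j)=0$ for $j\leq r-2$ and $\nu(f_{r-1})=\nu(f_r)=1$. The spaces $\sC_{\geq e}:=\{\nu\geq e\}$ are $G$-submodules, so they are determined by the monomials in the $f_j$ that they contain. In particular $\nu$ takes integer values. Define
\[
\sR:=\bigoplus_{e\in\mZ}\sC_{\geq e}\,z^{-e}\subset\sC[z^{\pm1}],\qquad\deg(fz^{-e}):=(\deg f,e).
\]

\begin{lem}\label{lem:R}
$\sR$ is factorial, its units are constant, and $z$ is prime. It is generated by the coordinates of
\[
z,\qquad q,\qquad w:=z^{-1}\wedge^{r-1}q,\qquad\theta:=z^{-1}\omega,
\]
which have degrees $(0,-1)$, $(1,0)$, $(r-1,1)$ and $(k,1)$.
\end{lem}
\begin{proof}
The homogeneous $B^-$-eigenvectors of $\sR$ are the monomials in $z$, $f_1,\dots,f_{r-2}$, $f_{r-1}/z$, $f_r/z$. The subring generated by the listed elements is a $G$-submodule containing them, so it is $\sR$. The ring $\sR/(z)$ is the associated graded ring of a valuation, hence a domain. Since $\sR[z^{-1}]=\sC[z^{\pm1}]$, the units are constant, and $\sR$ is factorial by Nagata's criterion.
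\end{proof}

We take GIT quotients of $\Spec\sR$ by the grading torus $(\mC^*)^2$. The four degrees above are in counterclockwise order, because $k<r-1$. If $z\neq0$ and $q=0$, then $w=\theta=0$. This gives the following semistable sets. The last column defines the normal projective varieties $\tY$, $\bY$ and $\Y_3$.
\[
\begin{array}{l|l|l}
\text{character}&\text{semistable set}&\text{quotient}\\ \hline
\deg q& q\neq0&\Y\\
\text{between $\deg q$ and $\deg w$}& q\neq0\text{ and }(w,\theta)\neq0&\tY\\
\deg w& w\neq0,\text{ or }q\neq0\text{ and }\theta\neq0&\bY\\
\text{between $\deg w$ and $\deg\theta$}&(q,w)\neq0\text{ and }\theta\neq0&\Y_3\\
\deg\theta&\theta\neq0&\rG(r,W)
\end{array}
\]
The inclusions of semistable sets induce morphisms
\[
\Y\longleftarrow\tY\longrightarrow\bY\longleftarrow\Y_3\longrightarrow\rG(r,W)=\rG(n+1-r,V).
\]

\subsection{Small contractions and flip}
Put $W':=W_{r-1}$, $W'':=\langle e_r,\dots,e_{n+1}\rangle$ and $w_0:=f_{r-1}/z$. We regard $\Hom(W',W'')$ as a unipotent subgroup of $G$. The translates of $\{w_0\neq0\}$ cover $\{w\neq0\}$.

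\begin{lem}\label{lem:chart}
The slice $\{w_0=1\}\subset\Spec\sR$ is the affine space with coordinates $(u,q',\xi)\in\Hom(W',W'')\times\Sy^2W'\times W''$, where
\[
z=\det q',\qquad q=u\cdot(q'+z\xi^2),\qquad\theta=u\cdot(e_1\wedge\dots\wedge e_{r-1}\wedge\xi).
\]
The subgroup $\mC^*\subset(\mC^*)^2$ fixing $w_0$ acts on $u,q',\xi$ with weights $0,1,-(k-1)$.
\end{lem}
\begin{proof}
Since $\deg w_0$ is primitive, $\{w_0\neq0\}$ is the product of the slice and $\mC^*$. Hence the slice is integral. Let $q'$ be the upper left block of $q$; then $\det q'=z$ on the slice. Where $z\neq0$, completing the square and using $\wedge^rq=z^2\theta^2$ gives the stated formulas, with $u$, $\xi$ and the invertible matrix $q'$ arbitrary.

By Cramer's rule the entries of $u$ are, up to sign, coordinates of $w$. The entries of $\xi$ are coordinates of $\theta$. Conversely, every $(r-1)$-minor of $q'+z\xi^2$ is divisible by $z=\det q'$, so $w$ is polynomial in $u,q',\xi$. This proves the first assertion. An element of degree $(d,e)$ has weight $d-(r-1)e$, which gives the second.
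\end{proof}

\begin{prop}\label{prop:flip}
The morphisms $\tY\to\bY$ and $\Y_3\to\bY$ are isomorphisms outside a copy of $\rG(r-1,W)$ in $\bY$. Over it, their fibers are $\mP^{\binom r2-1}$ and $\mP^{n+1-r}$. A line $\ell$ in a fiber of the first morphism satisfies
\begin{equation}\label{eq:Kl}
K_{\tY}\cdot\ell=(k-1)(n+2-r)-\tbinom r2.
\end{equation}
If $n\geq r$, both morphisms are small, and $K_{\Y_3}$ has the opposite sign on the contracted curves. If $n=r-1$, the first is divisorial and the second is an isomorphism.
\end{prop}
\begin{proof}
The three quotients agree on $\{q\neq0,\ \theta\neq0\}$, so it suffices to work in the chart of Lemma \ref{lem:chart}. There $\bY$ is the affine quotient by $\mC^*$, while $\tY$ and $\Y_3$ are the quotients of $\{q'\neq0\}$ and $\{\xi\neq0\}$. The morphisms are isomorphisms outside $\{q'=\xi=0\}$. Globally this locus consists of the points where $w$ is the square of a decomposable $(r-1)$-vector and the other coordinates vanish, so it is $\rG(r-1,W)$. The fibers over it are $\mP(\Sy^2W')$ and $\mP(W'')$. Its preimages have codimensions $n+2-r$ and $\binom r2$.

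Up to the factor $\Hom(W',W'')$, the chart of $\tY$ is the total space of the bundle $\mathcal O(1-k)\otimes W''$ on $\mP(\Sy^2W')$. This gives \eqref{eq:Kl}. For $n\geq r$ the two canonical classes are given by the same character of $\mC^*$, and the relatively ample characters on the two sides are opposite. If $\dim W''=1$, the chart of $\Y_3$ and the affine quotient are both $\Hom(W',W'')\times\Sy^2W'/\boldsymbol\mu_{k-1}$.
\end{proof}

\subsection{Divisorial contraction and Fano fibration}
Let $F\subset\tY$ be the divisor $z=0$.

\begin{prop}\label{prop:div}
$\tY$ is $\mQ$-factorial of Picard number two, and so is $\Y_3$ if $n\geq r$. The morphism $\rho\colon\tY\to\Y$ is an isomorphism over the points of rank at least $r-1$. It contracts the prime divisor $F$ onto the remaining points, and
\[
K_{\tY}=\rho^*K_\Y+(n+2-r)F .
\]
\end{prop}
\begin{proof}
The torus acts with finite stabilizers on the semistable sets of $\tY$ and $\Y_3$. By Lemma \ref{lem:R}, the first assertion follows if their complements have codimension at least two. A divisorial component of the complement is defined by a homogeneous prime element that is a $G$-eigenvector. The only such elements are $z$ and, if $n=r-1$, $\theta$. At the generic point of $\{z=0\}$ both $q$ and $\theta$ are non-zero. If $n=r-1$, both $q$ and $w$ are non-zero at the generic point of $\{\theta=0\}$. So there is no such component.

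The open set $\tY\setminus F$ is the subset of $\Y$ where $(\wedge^{r-1}q,\omega)\neq0$, and on $F$ we have $\wedge^{r-1}q=zw=0$. This proves the second assertion. Lemma \ref{lem:chart} gives $H\cdot\ell=1$ and $F\cdot\ell=r-1$. By \eqref{eq:K} and \eqref{eq:Kl}, the discrepancy $a$ satisfies
\[
a(r-1)=k(n+1)+(k-1)(n+2-r)-k(r-1)=(r-1)(n+2-r).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:fib}
$\Y_3\to\rG(r,W)$ is a Zariski locally trivial bundle whose fiber $Z_r$ depends only on $r$. The varieties $Z_r$, $\Y_3$ and $\tY$ are terminal, and $Z_r$ is a $\mQ$-factorial Fano variety of Picard number one.
\end{prop}
\begin{proof}
The morphism is equivariant, hence Zariski locally trivial. Its fiber over $[W_r]$ is the closure of its intersection with $\Y^\circ$, so it is the variety $\Y_3$ attached to $W_r$. Proposition \ref{prop:div} for $n=r$ shows that $Z_r$ is $\mQ$-factorial of Picard number one.

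On $\{w\neq0\}$, the variety $\tY$ is smooth, and $\Y_3$ is locally the product of a smooth variety and $\Sy^2W'/\boldsymbol\mu_{k-1}$. This quotient is terminal because $\binom r2>k-1$. Near $\{w=0\}$ the two varieties coincide. By the bundle structure, it remains to treat $\tY$ along $\{w=0\}$ when $n=r-1$.

In this case $\Y$ is the double cover of $\mP(\Sy^2W)$ branched along the discriminant $\Delta$. We use the variety of complete quadrics \cite{Va}, obtained by blowing up the rank loci in increasing order. Its boundary $\Delta_1+\dots+\Delta_{r-1}$ has simple normal crossings, and the ideal of $i\times i$ minors pulls back to the ideal of $\sum_{j<i}(i-j)\Delta_j$. The log discrepancy of $\Delta_j$ for the pair $(\mP(\Sy^2W),\frac12\Delta)$ is
\[
\tbinom{r-j+1}2-\tfrac12(r-j)=\tfrac12(r-j)^2 .
\]
Let $v$ be a divisorial valuation with center in $\{w=0\}\subset\tY$, and put $b_j:=v(\Delta_j)\in\mN$. Since the reduced boundary is log canonical, the log discrepancy of $v$ over $\Y$ is at least $\frac12\sum b_j(r-j)^2$. At the center of $v$ we have $\theta\neq0$, so $v(F)=v(\omega)=\frac12\sum b_j(r-j)$. As $K_{\tY}=\rho^*K_\Y+F$, the log discrepancy of $v$ over $\tY$ is at least $\sum b_j\binom{r-j}2$. Moreover
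\[
0<v(w)=\textstyle\sum b_j(r-1-j)-v(F)=\frac12\sum b_j(r-2-j),
\]
so $b_j>0$ for some $j\leq r-3$. The log discrepancy is therefore at least three.

Finally, $Z_r$ is terminal, unirational and of Picard number one, so $-K_{Z_r}$ is ample.
\end{proof}

\begin{rem}\label{rem:four}
Setting $\theta=1$ gives $qw=z\cdot\mathrm{id}$. So $Z_r$ is the closure of the set of points $[\,q:\mathrm{adj}(q)/\sqrt{\det q}\,]$ in a weighted projective space with weights $1$ and $k-1$. For $r=4$ this is $\rG(3,6)$ in the double spin coordinates of \cite[Appendix B]{HT}, and $\Y_3$ is the Grassmann bundle of \cite{HT}. Its small contraction and the (anti-)flip are unique, so $\bY$ and $\tY$ are the varieties $\bY{}'$ and $\tY$ of that paper.
\end{rem}

\section{{\bf Degenerations of spinor varieties}}\label{sec:deg}

\subsection{Equations}
Let $R=\bigoplus R_d$ be the homogeneous coordinate ring of $\rG(k,W)$, with Pl\"ucker coordinates $p_I$. We write $p_h:=p_I$ if $I\subset[r]$ and $h=h_I$. Let $y\in\mT$. The coordinates $p_I$ with $I\not\subset[r]$ vanish on $yS$. Since $S$ lies in an eigenspace of the Hodge star operator on $\wedge^kW_r$, there are constants $\varepsilon_h\neq0$ such that
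\begin{equation}\label{eq:lin}
p_{-h}=\varepsilon_h\,\chi^h(y)\,p_h\qquad\text{on }yS.
\end{equation}

\begin{lem}\label{lem:quad}
Suppose $h_I(j)+h_{I'}(j)<0$. Put $D_0:=(I\cap I')\setminus[j]$ and $O_1:=[j]\setminus(I\cup I')$. Then, with suitable constant signs,
\begin{equation}\label{eq:quad}
\sum_{D\subset D_0\cup O_1,\ |D|=|D_0|}\pm\,(y_{D_0}/y_D)^2\,p_{(I\setminus D_0)\cup D}\;p_{(I'\setminus D_0)\cup D}=0\qquad\text{on }yS .
\end{equation}
The term with $D=D_0$ is $\pm p_Ip_{I'}$. Up to sign, the other coefficients are pairwise distinct non-constant monomials in $t_1,\dots,t_{r-1}$.
\end{lem}
\begin{proof}
It suffices to prove \eqref{eq:quad} for $y=1$. Put $O_2:=[r]\setminus([j]\cup I\cup I')$. We have $h_I(j)+h_{I'}(j)=2(|O_2|-|D_0|)$, so $|O_2|<|D_0|$.

Let $[\Lambda]\in S$, and let $x_i\in\Lambda^*$ be the restricted coordinates. The elements $\zeta_i:=x_i\otimes x_i$ of $\wedge^\bullet\Lambda^*\otimes\wedge^\bullet\Lambda^*$ commute and have square zero. Their sum vanishes because $\Lambda$ is isotropic. The element
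\[
a:=\textstyle\bigl(\bigwedge_{i\in I\setminus D_0}x_i\bigr)\otimes\bigl(\bigwedge_{i\in I'\setminus D_0}x_i\bigr)
\]
is killed by $\zeta_i$ for $i\notin D_0\cup O_1\cup O_2$. Hence
\[
a\Bigl(\sum_{i\in D_0\cup O_1}\zeta_i\Bigr)^{|D_0|}=a\Bigl(-\sum_{i\in O_2}\zeta_i\Bigr)^{|D_0|}=0 .
\]
Expanding the left side gives \eqref{eq:quad}. The last assertion holds because every element of $O_1$ is smaller than every element of $D_0$.
\end{proof}

\subsection{Flat families}
Fix a chamber $\sigma$. We call a monomial $p_{h_1}\cdots p_{h_d}$ {\it admissible} if
\[
h_d\in\Pi_\sigma\quad\text{and}\quad h_1\geq\dots\geq h_{d-1}\geq|h_d| .
\]
Here $|h|$ is the pointwise absolute value, which is again a path. The monomial $1$ is also admissible.

\begin{lem}\label{lem:count}
The number of admissible monomials of degree $d$ is $h^0(S,\mathcal O(d))$.
\end{lem}
\begin{proof}
Let $d\geq1$. By the Borel--Weil theorem, $H^0(S,\mathcal O(d))$ is the simple $\mathfrak{so}_r$-module of highest weight $(d,\dots,d,\pm d)$. By the branching rules for orthogonal Lie algebras \cite[Chapter 8]{GW}, its Gelfand--Tsetlin basis is indexed by the following data:
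\begin{itemize}
\item a chain of partitions $\emptyset=\lambda^{(1)}\subset\dots\subset\lambda^{(r)}=(d^k)$, whose successive differences are horizontal strips, such that $\lambda^{(j)}$ has at most $j/2$ rows;
\item a sign for each even $j<r$ such that $\lambda^{(j)}$ has exactly $j/2$ rows.
\end{itemize}
Such a chain is a semistandard tableau whose columns $I_1,\dots,I_d$ satisfy $0\geq h_{I_1}\geq\dots\geq h_{I_d}$. Negating, we obtain a chain of paths $h_1\geq\dots\geq h_{d-1}\geq g\geq0$, with a sign for each zero of $g$ in $[r-1]$. If $g$ has $c$ such zeros, there are $2^{c+1}$ paths $h$ with $|h|=g$, and exactly $2^c$ of them lie in $\Pi_\sigma$.
\end{proof}

Let $\mathcal J\subset\mC[\Sigma_\sigma]\otimes R$ be the ideal generated by the $p_I$ with $I\not\subset[r]$, the relations \eqref{eq:lin} with $h\in\Pi_\sigma$, and all the relations \eqref{eq:quad}. Its fiber at $0\in A_\sigma$ is
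\[
J_\sigma:=(p_I\mid I\not\subset[r])+(p_h\mid h\notin\Pi_\sigma)+(p_hp_{h'}\mid h+h'\not\geq0)\subset R .
\]

\begin{prop}\label{prop:flat}
The quotient by $\mathcal J$ is a free $\mC[\Sigma_\sigma]$-module on the admissible monomials. Hence $\mT\cdot o\subset\Y_0$ extends to a morphism $\psi_\sigma\colon A_\sigma\to\Y_0$. Every fiber of $\mathcal J$ is a saturated ideal, and the translates of the images of all the $\psi_\sigma$ cover $\Y_0$.
\end{prop}
\begin{proof}
The coordinate ring of $\rG(k,W_r)$ is spanned by the standard monomials $p_{h_1}\cdots p_{h_d}$ with $h_1\geq\dots\geq h_d$. If such a monomial is not admissible, then $h_d\notin\Pi_\sigma$ or $h_{d-1}+h_d\not\geq0$, so it lies in $J_\sigma$. Thus the admissible monomials span $R/J_\sigma$.

The generators of $\mathcal J$ are $\mT$-eigenvectors, and a one-parameter subgroup in $\sigma$ grades $\mC[\Sigma_\sigma]$ positively. By the graded Nakayama lemma, the admissible monomials generate the quotient by $\mathcal J$ in each degree $d$. The fiber of this module at $y\cdot o$ surjects onto $H^0(yS,\mathcal O(d))$, because the latter is a simple $\mathfrak{so}_r$-module. By Lemma \ref{lem:count} the generators are independent at every point of the dense torus. So they are a basis, and the fiber of $\mathcal J$ at $y\cdot o$ is the ideal of $yS$.

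Multiplication by $p_{[k]}$, whose path is the highest one, maps the set of admissible monomials injectively to itself. Hence $p_{[k]}$ is a non-zero-divisor on every fiber of the quotient, and the ideals are saturated. The last assertion follows from Lemma \ref{lem:arc}.
\end{proof}

This proves Theorem \ref{thm:local} (2).

\section{{\bf Geometry of the Hilbert scheme $\Y_0$}}\label{sec:local}

We fix $\sigma$, and write $\Sigma:=\Sigma_\sigma$ and $x_\sigma:=\psi_\sigma(0)$.

\subsection{Closed orbits}
Let $\sigma_0$ be the chamber containing $(\epsilon,\dots,\epsilon,1)$ for small $\epsilon>0$, so that $\Pi_{\sigma_0}=\{h\mid h(r-1)=1\}$. For even $j\in[r-2]$, let $g_j$ be the lowest path with $g_j(j-1)=g_j(j+1)=1$. It has $g_j(j)=0$, it is non-positive away from $j\pm1$, and it lies below every path $h$ with $h(j-1),h(j+1)>0$. Define
\[
K':=\{j\in[r-2]\text{ even}\mid g_j\in\Pi_\sigma\},\qquad
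K:=\begin{cases}K'\cup\{r\}&\text{if $\sigma=\sigma_0$ and $n\geq r$,}\\ K'&\text{otherwise.}\end{cases}
\]
For $j\in K'$ and any path $h$ we then have
\begin{equation}\label{eq:star}
h(j-1),h(j+1)>0\ \Rightarrow\ h\in\Pi_\sigma,\qquad h(j-1),h(j+1)<0\ \Rightarrow\ h\notin\Pi_\sigma .
\end{equation}

If instead $j\in[r-1]\setminus K'$, there is $h\in\Pi_\sigma$ with $h(j-1)=h(j+1)=c\leq0$. For even $j$ take $-g_j$. For odd $j$ take one of $\pm(1,0,1,\dots,0,1)$. Let $h^\pm$ be the paths that agree with $h$ away from $j$ and have $h^\pm(j)=c\pm1$. Put $g^+:=|h^-|$ and $g^-:=|h^+|=g^+-\tau_j$. Then
\begin{equation}\label{eq:pair}
p_{g^+}p_{h^+}\text{ is admissible},\qquad (g^-+h^-)(j)=-2 .
\end{equation}

\begin{lem}\label{lem:stab}
The stabilizer $P$ of $x_\sigma$ is the parabolic subgroup generated by $B$ and the transpositions $s_j=(j,j+1)$ with $j\in K$ or $j>r$.
\end{lem}
\begin{proof}
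For $i\in[r-1]$, let $C_i\subset R_2$ be spanned by the $p_Ip_{I'}$ with $|I\cap[i]|+|I'\cap[i]|<i$. This space is preserved by the stabilizer of $W_i$. The ideal $J_\sigma$ is generated by the $C_i$ and by its linear part $J_1$, which is $B$-stable because $\Pi_\sigma$ is upward closed. So $P\supset B$. For $j\geq r$, the transposition $s_j$ preserves every $C_i$. It preserves $J_1$ exactly when $j>r$ or $\sigma=\sigma_0$.

Let $j\in K'$. The transposition $s_j$ changes only paths with $h(j-1)=h(j+1)$, so it preserves $J_1$ by \eqref{eq:star}. It also preserves $C_i$ for $i\neq j$. Consider a product $p_hp_{h'}$ with $(h+h')(j)<0$ and $(h+h')(j\pm1)\geq0$. Then $h(j-1)=h(j+1)=-h'(j-1)=-h'(j+1)$, and this number is odd. By \eqref{eq:star} one factor lies in $J_1$. Hence $C_j$ is not needed to generate $J_\sigma$, and $s_j\in P$.

For $j\in[r-1]\setminus K'$, \eqref{eq:pair} shows that $s_j$ sends $p_{g^-}p_{h^-}\in J_\sigma$ to $\pm p_{g^+}p_{h^+}\notin J_\sigma$.
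\end{proof}

The points $x_\sigma$ are distinct and $B$-fixed, and by Proposition \ref{prop:flat} every orbit closure in $\Y_0$ contains one of them. So they represent the closed orbits, each exactly once.

An element of $\Sigma\setminus\{0\}$ is {\it indecomposable} if it is not a sum of two non-zero elements. The $\chi^m$ with $m$ indecomposable give a basis of the cotangent space of $A_\sigma$ at $0$.

\begin{lem}\label{lem:fun}
If $m$ is indecomposable and is not one of the $\tau_j$ with $j\in K'$, then $\chi^m$ is the pull-back by $\psi_\sigma$ of a function on $\Y_0$ regular at $x_\sigma$.
\end{lem}
\begin{proof}
The Hilbert function is constant on the variety $\Y_0$. By Grauert's theorem, the degree $d$ parts of the ideals form a subbundle of $R_d\otimes\mathcal O_{\Y_0}$. Near $x_\sigma$ the admissible monomials are a frame of the quotient bundle, so the coefficients of any element of $R_d$ in this frame are regular functions.

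If $m\in\Pi_\sigma$, the coefficient of $p_m$ in $p_{-m}$ pulls back to $\varepsilon_m\chi^m$ by \eqref{eq:lin}.

Let $m=\tau_j$ with $j\notin K'$, and consider the coefficient of $p_{g^+}p_{h^+}$ in $p_{g^-}p_{h^-}$. For reasons of weight it pulls back to a constant multiple of $t_j$. Apply \eqref{eq:quad} to $g^-$, $h^-$ and $j$. Here $j+1\in D_0$ and $j\in O_1$, and exchanging these two indices gives the term $\pm t_jp_{g^+}p_{h^+}$. The other terms with $D\neq D_0$ are multiples of non-constant monomials in the $t_i$ different from $t_j$. Since $\tau_j$ is indecomposable, none of these monomials divides $t_j$ in $\mC[\Sigma]$. So the coefficient pulls back to $\pm t_j$.
\end{proof}

\subsection{A splitting of $\Sigma$}
The generators missing from Lemma \ref{lem:fun} split off.

\begin{lem}\label{lem:split}
There is a decomposition
\[
\Sigma=\Sigma'\oplus\bigoplus_{j\in K}\mN\gamma_j\oplus\bigoplus_{j\in K'}\mN\tau_j
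\]
such that, for each $j\in K'$, the map $\pi_j(m):=(m(j),\,m(j-1)+m(j+1))$ sends $\gamma_j$ to $(0,2)$ and vanishes on all summands other than $\mN\gamma_j$ and $\mN\tau_j$.

If $\sigma=\sigma_0$, then $K'=\{r-2\}$ and $\gamma_{r-2}=\tau_{r-3}$. In this case $\Sigma$ is free on $\tau_1,\dots,\tau_{r-2},\gamma_r$, where $\gamma_r$ is the lowest path with $\gamma_r(r-1)=1$.
\end{lem}
\begin{proof}
We use the following observation twice. Suppose that two paths each take a positive value at exactly one place, and that these places differ. The places are odd, so the sum of the two paths is $\leq0$. Hence they do not both lie in $\Pi_\sigma$.

The monoid $\Sigma$ is generated by the $\tau_i$ and the minimal elements of $\Pi_\sigma$. Let $j\in K'$. By \eqref{eq:star}, a minimal element $h\neq g_j$ takes opposite signs at $j-1$ and $j+1$, so $\pi_j(h)=0$. Thus the only generators outside $\ker\pi_j$ are $\tau_j$, with image $(2,0)$, and $g_j,\tau_{j-1},\tau_{j+1}$, with image $(0,2)$.

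The vectors $g_j-\tau_{j\pm1}$ are paths in $\ker\pi_j$. By the observation, at most one of them lies in $\Pi_\sigma$. If $g_j-\tau_i\in\Pi_\sigma$ with $i=j\pm1$, put $\gamma_j:=\tau_i$. Otherwise put $\gamma_j:=g_j$. In each case $g_j$, $\tau_{j-1}$ and $\tau_{j+1}$ lie in $\gamma_j+(\Sigma\cap\ker\pi_j)$. Therefore
\[
\Sigma=(\Sigma\cap\ker\pi_j)\oplus\mN\gamma_j\oplus\mN\tau_j .
\]
These summands split off simultaneously, provided that the $\gamma_j$ are distinct. The only possible coincidence is $\gamma_j=\gamma_{j+2}=\tau_{j+1}$. It would put both $g_j-\tau_{j+1}$ and $g_{j+2}-\tau_{j+1}$ in $\Pi_\sigma$, against the observation.

Let $\sigma=\sigma_0$. Every element of $\Pi_{\sigma_0}$ lies in $\gamma_r+\sum_{i\leq r-2}\mN\tau_i$, and $\tau_{r-1}$ is the sum of the two elements $\gamma_r$ and $\tau_{r-1}-\gamma_r$ of $\Pi_{\sigma_0}$. So $\Sigma$ is free on the stated basis. The values of $K'$ and $\gamma_{r-2}$ follow from the definitions.
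\end{proof}

\subsection{Affine charts}
Let $L\supset\mT$ be the Levi subgroup of $P$, and let $P^-=U\rtimes L$ be the opposite parabolic subgroup. The group $L$ has a block $\{j,j+1\}$ for each $j\in K'$. It has a last block, which is $\{r,\dots,n+1\}$ if $r\in K$ and is the possibly empty set $\{r+1,\dots,n+1\}$ otherwise. Its other blocks have size one.

The exponents of $y_j$ and $y_{j+1}$ in $\chi^m$ differ by $m(j-1)-2m(j)+m(j+1)$, and the exponent of $y_r$ is $m(r-1)$. By Lemma \ref{lem:split}, the characters
\[
\chi^m\ (m\in\Sigma'),\qquad\chi^{\gamma_j}y_j^{-2}\ (j\in K'),\qquad\chi^{\gamma_r}y_r^{-1}\ (\text{if }r\in K)
\]
therefore extend to characters of $L$ that are trivial on the last block. Thus $L$ acts on $A':=\Spec\mC[\Sigma']$, and we have simple $L$-modules
\[
E_j:=\Sy^2\langle e_j,e_{j+1}\rangle\otimes\chi^{\gamma_j}y_j^{-2}\quad(j\in K'),\qquad E_r:=W''\otimes\chi^{\gamma_r}y_r^{-1}\quad(\text{if }r\in K).
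\]
Put $N_\sigma:=A'\times\prod_{j\in K}E_j$. Define a $\mT$-equivariant morphism $\iota\colon A_\sigma\to N_\sigma$ by the projection to $A'$ and the components
\[
\chi^{\gamma_j}(e_j^2+t_je_{j+1}^2)\in E_j,\qquad\chi^{\gamma_r}e_r\in E_r .
\]
The group $P^-$ acts on $U\times N_\sigma=P^-\times^LN_\sigma$.

\begin{lem}\label{lem:ext}
Let $X$ be a $G$-variety with dense orbit $\Y^\circ$, and let $X'\subset X$ be a $P^-$-stable affine open subset. If the inclusion $\mT\cdot o\subset X$ extends to a morphism $\psi\colon A_\sigma\to X'$, then there is a $P^-$-equivariant morphism $\Psi\colon U\times N_\sigma\to X'$ with $\Psi\circ\iota=\psi$.
\end{lem}
\begin{proof}
We first check that an element $l\in L$ fixing $\iota(o)$ fixes $o$. On each block $\{j,j+1\}$ it is a similitude of $e_j^2+e_{j+1}^2$, hence the product of a diagonal matrix and an element of $\mathrm{SO}_2$. If $r\in K$, it preserves $\mC e_r$. So $l=yl'$, where $y\in\mT$ and $l'$ fixes both $o$ and $\iota(o)$. Then $y$ fixes $\iota(o)$. Since $\iota$ is injective on $\mT\cdot o$, it also fixes $o$.

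Let $U_L$ be the group generated by the substitutions $e_j\mapsto e_j+ce_{j+1}$ for $j\in K'$ and, if $r\in K$, by $e_r\mapsto e_r+\sum_{i>r}c_ie_i$. By completing squares, the map $(u,a)\mapsto u\iota(a)$ identifies $U_L\times\{\prod_{j\in K}\chi^{\gamma_j}\neq0\}$ with the open subset of $N_\sigma$ where the coefficients of the $e_j^2$ and of $e_r$ are non-zero.

So $L\cdot\iota(o)$ is dense in $N_\sigma$, and the equivariant rational map $l\iota(o)\mapsto l\cdot o$ is regular on this open subset, where it equals $u\psi(a)$. By equivariance it is a morphism to $X'$ on $A'\times\prod(E_j\setminus0)$. Since $X'$ is affine and $\dim E_j\geq2$, it extends to $N_\sigma$. This uses Hartogs' theorem only in the factors $E_j$, so $A'$ need not be normal. Translating by $U$ gives $\Psi$.
\end{proof}

Embed $\Y_0$ equivariantly in the projective space of a $G$-module. By complete reducibility there is a linear form that is a $P^-$-eigenvector and does not vanish at $x_\sigma$. Let $X_\sigma\subset\Y_0$ be its non-vanishing locus. It is affine and $P^-$-stable. It contains $\psi_\sigma(A_\sigma)$, because every $\mT$-orbit closure in $A_\sigma$ contains $0$. Hence Lemma \ref{lem:ext} gives a morphism $\Psi\colon U\times N_\sigma\to X_\sigma$.

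\begin{prop}\label{prop:iso}
$\Psi$ is an isomorphism.
\end{prop}
\begin{proof}
The image of $\Psi$ contains the dense orbit $B^-\cdot o$, so $\mC[X_\sigma]$ is a subring of $\mC[U\times N_\sigma]$. Choose integers $a_1<\dots<a_{n+1}$ with $(a_{j+1}-a_j)_{j<r}\in\sigma$. The one-parameter subgroup $\mathrm{diag}(s^{a_i})$ contracts $U\times N_\sigma$ to its origin, so both rings are positively graded. By the graded Nakayama lemma, it suffices to show that $d\Psi$ is injective at the origin.

The tangent space there is the $L$-module
\[
\Lie U\oplus T_0A'\oplus\bigoplus_{j\in K}E_j .
\]
The highest weights of $\Lie U$ are distinct roots. The other highest weights are the indecomposable elements of $\Sigma'$ and the $\gamma_j$. These are distinct elements of $M$, and $M$ contains no root of $G$ since $r\geq4$. So the module is multiplicity free, and $\ker d\Psi$ is a sum of some of its simple summands.

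The map $d\Psi$ is injective on $\Lie U$ by Lemma \ref{lem:stab}. Let $m$ be the highest weight of any other summand. The map $d\iota$ sends the tangent vector $\partial/\partial\chi^m$ of $A_\sigma$ at $0$ into this summand, and $d\psi_\sigma(\partial/\partial\chi^m)\neq0$ by Lemma \ref{lem:fun}. As $\Psi\circ\iota=\psi_\sigma$, the summand is not in the kernel.
\end{proof}

By Lemma \ref{lem:split}, $U\times N_\sigma$ is isomorphic to the product of $A_\sigma$ and an affine space, necessarily of dimension $\dim\Y-(r-1)=r(n+1)-\binom{r+1}2$. With Proposition \ref{prop:flat}, this completes the proof of Theorem \ref{thm:local} (1).

The variety $A_\sigma$ is smooth exactly when $\Sigma_\sigma$ is free, and normal exactly when $\Sigma_\sigma$ is saturated in $M$. So Theorem \ref{thm:local} (3) follows from the next proposition, which we prove in Appendix \ref{app}.

\begin{prop}\label{prop:monoid}
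If $r\leq8$, every $\Sigma_\sigma$ is free. If $r\geq10$, some $\Sigma_\sigma$ is not free. If $r\geq14$, some $\Sigma_\sigma$ is not saturated.
\end{prop}

\subsection{The maps $\Y_0\to\Y$ and $\Y_0\dashrightarrow\tY$}

\begin{prop}\label{prop:maps}
\begin{enumerate}
\item The map $\Y_0\dashrightarrow\Y$ is a morphism.
\item The map $\Y_0\dashrightarrow\tY$ is an isomorphism over the points of $\Y$ of rank at least $r-2$. Hence $\Y_0\to\Y$ is an isomorphism over the smooth locus.
\item The map $\Y_0\dashrightarrow\tY$ is a morphism if and only if $r=4$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The affine open set $\{f_1\neq0\}\subset\Y$ is $P^-$-stable, since $1\notin K$. Normalizing $f_1=1$, we have on $\mT\cdot o$
\[
q=\sum_{i\leq r}c_ie_i^2,\qquad\omega=\chi^{m_0}e_1\wedge\dots\wedge e_r,
\]
where $c_i:=t_1\cdots t_{i-1}$ and $m_0(j):=r-j$. The vector $m_0$ is the sum of the path $(1,0,1,\dots,0,1)$ and some $\tau_j$'s, so it lies in every $\Sigma_\sigma$. By Lemma \ref{lem:ext} and Proposition \ref{prop:iso}, the map is regular on every $X_\sigma$. By equivariance it is regular everywhere.

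(2) On $\mT\cdot o$ we have $f_{r-1}/f_r=\chi^\mu$ with $\mu(j):=r-2-j$. The vector $\mu+\gamma_r$ has even entries and vanishes at $r-3$, $r-2$ and $r-1$. So $\chi^{\mu+\gamma_r}$ is a Laurent monomial in $t_1,\dots,t_{r-4}$.

By Lemma \ref{lem:split}, $X_{\sigma_0}$ has coordinates $u\in U$, $t_1,\dots,t_{r-4}$, $\Phi\in E_{r-2}$ and $\xi_0\in W''$. If $n=r-1$, we mean $\xi_0=\chi^{\gamma_r}e_r$. Write $u=u_1u_2$ with $u_1\in\Hom(W',W'')$ and $u_2\in\mathrm{GL}(W')$. In the chart of Lemma \ref{lem:chart}, normalized by $f_1=1$, the map to $\tY$ has components
\[
u_1,\qquad q'=u_2\cdot(c_1e_1^2+\dots+c_{r-3}e_{r-3}^2+c_{r-3}\Phi),\qquad\xi=\chi^{-\mu-\gamma_r}\xi_0 .
\]
Indeed, this holds on $\mT\cdot o$, and hence on its translates by $UU_L$. By Gaussian elimination, these formulas define an open immersion on $\{t_1\cdots t_{r-4}\neq0\}$.

Every point of $\Y_0$ of rank at least $r-2$ has a translate in this open set. For in Lemma \ref{lem:arc} we then have $b_1=\dots=b_{r-3}=0$, and such a $b$ lies in the closure of $\sigma_0$. Thus, over the points of rank at least $r-2$, our map is a proper birational morphism and a local isomorphism. So it is an isomorphism there. The second assertion follows from Proposition \ref{prop:div}.

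(3) For $r=4$ the map is the blow-up in \cite[Theorem 1.1]{HT}, by Remark \ref{rem:four}. Let $r\geq6$. Then $\mu(1)\geq3$ and $\mu(r-1)=-1$. So $\mu^\perp$ meets $\mR_{>0}^{r-1}$, and $\mu$ is not proportional to a path. Hence some chamber $\sigma$ meets both sides of $\mu^\perp$. For every one-parameter subgroup $b\in\sigma$, the limit of $o$ in $\Y_0$ is $x_\sigma$. Its limit in $\tY$ satisfies $w=0$ if $\langle b,\mu\rangle>0$, and $\theta=0$ if $\langle b,\mu\rangle<0$. These two loci of $\tY$ are disjoint, so the map is not regular at $x_\sigma$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{{\bf Proof of Proposition \ref{prop:monoid}}}\label{app}

\subsection{The case $r\leq8$}
Fix $\sigma$. In this subsection, {\it positive} and {\it negative} refer to the sign on $\sigma$. It suffices to find a list of $r-1$ elements of $\Sigma_\sigma$ which generates every $\tau_j$ and {\it settles} every path $h$, meaning that it generates $h$ or $-h$.

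We use the following {\it move} $(\alpha;\beta_1,\dots,\beta_l)$. Suppose that $\alpha,\beta_1,\dots,\beta_l$ are in the list and that $\alpha_i:=\alpha-\beta_1-\dots-\beta_i$ is a path for $1\leq i\leq l$. Let $i\geq0$ be maximal with $\alpha_i$ positive, where $\alpha_0:=\alpha$. Replace $\alpha$ by $\alpha_i$ and, if $i<l$, replace $\beta_{i+1}$ by $-\alpha_{i+1}$. The new list generates the old one and settles all of $\alpha_1,\dots,\alpha_l$.

Call a path {\it basic} if it vanishes at all even places. Put $\mathbf s:=\delta_1+\delta_3+\dots+\delta_{r-1}$, and $\mathbf d_i:=\mathbf s-\tau_i$ for odd $i$. We start from a list that generates the $\tau_j$ and settles the basic paths. It then settles every path $h\geq0$, since $h\geq\mathbf s$. If some $\mathbf d_i$ is negative, such a list is
\begin{equation}\label{eq:start}
-\mathbf d_i,\qquad\tau_j\quad(j\neq i).
\end{equation}
For $r\geq6$ at most one $\mathbf d_i$ is negative. We use the reflection $j\mapsto r-j$ to reduce the number of cases.

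\vspace{3pt}
\noindent$\bullet$ {\bf $r=4$.} Here $\mathbf d_1=-\mathbf d_3$, and \eqref{eq:start} settles all paths.

\vspace{3pt}
\noindent$\bullet$ {\bf $r=6$.} If all $\mathbf d_i$ are positive, start from $\mathbf d_1,\mathbf d_3,\mathbf d_5,\tau_2,\tau_4$. Otherwise start from \eqref{eq:start}. Up to sign, the remaining paths are $\mathbf d_5+\tau_2$ and $\mathbf d_1+\tau_4$. They are already settled unless $\mathbf d_5$ or $\mathbf d_1$ is negative. In these cases apply $(\tau_2;-\mathbf d_5)$ or $(\tau_4;-\mathbf d_1)$ respectively.

\vspace{3pt}
\noindent$\bullet$ {\bf $r=8$.} Put
\[
\mathbf a:=\delta_1+\delta_3-\delta_5-\delta_7,\quad\mathbf b:=\delta_1-\delta_3+\delta_5-\delta_7,\quad\mathbf c:=\delta_1-\delta_3-\delta_5+\delta_7 .
\]
Up to sign and reflection, the non-basic paths with entries of both signs are
\begin{gather*}
\mathbf a+\tau_2,\quad\mathbf a+\tau_2-\tau_6,\quad\mathbf c-\tau_4,\quad\mathbf d_5+\tau_2,\\
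\mathbf d_7+\tau_2,\quad\mathbf d_7+\tau_4,\quad\mathbf d_7+\tau_2+\tau_4,\quad\mathbf d_7+\tau_2+\tau_3+\tau_4 .
\end{gather*}

{\it Case 1: all $\mathbf d_i$ are positive.} We first treat the basic paths, which are permuted by the permutations of the odd places. Up to such a permutation, the positive ones among $\pm\mathbf a,\pm\mathbf b,\pm\mathbf c$ are $\mathbf a,\mathbf b,\mathbf c$ or $\mathbf a,\mathbf b,-\mathbf c$. In the first case adjoin $\mathbf d_1$, and use
\[
\tau_3=\mathbf a+\mathbf d_1,\quad\tau_5=\mathbf b+\mathbf d_1,\quad\tau_7=\mathbf c+\mathbf d_1,\quad\tau_1=\mathbf a+\mathbf b+\tau_7 .
\]
In the second case adjoin $\tau_7$, and use
\[
\tau_1=\mathbf a+\mathbf b+\tau_7,\quad\tau_3=\mathbf a-\mathbf c+\tau_7,\quad\tau_5=\mathbf b-\mathbf c+\tau_7 .
\]
Each remaining $\mathbf d_i$ is the sum of one of the three positive paths and a $\tau_j$, so all basic paths are settled.

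Now undo the permutation and adjoin $\tau_2,\tau_4,\tau_6$. The list contains the positive ones among $\pm\mathbf a,\pm\mathbf b,\pm\mathbf c$. Apply $(\tau_4;\mathbf c)$ if $\mathbf c$ is positive. Apply $(\tau_2;-\mathbf a,\tau_6)$ if $\mathbf a$ is negative, and $(\tau_6;\mathbf a,\tau_2)$ if $\mathbf a$ is positive. This settles all paths.

{\it Case 2: $m:=-\mathbf d_5$ is positive.} Start from \eqref{eq:start}. We have $-\mathbf a=m+\tau_7$ and $-\mathbf c=m+\tau_3$. The move $(\tau_2;m,\tau_7,\tau_6)$ settles the three paths not yet settled, namely $\mathbf d_5+\tau_2$, $\mathbf a+\tau_2$ and $\mathbf a+\tau_2-\tau_6$.

{\it Case 3: $m:=-\mathbf d_7$ is positive.} Start from \eqref{eq:start}. We have $-\mathbf a=m+\tau_5$ and $\mathbf c=m+\tau_1$. Put $m_1:=\tau_2-m$, $m_2:=\tau_4-m$ and $m_3:=m-\tau_2-\tau_4$. The paths not yet settled are
\[
m_1,\quad m_1-\tau_5,\quad m_1-\tau_5-\tau_6,\quad m_2,\quad m_2-\tau_1,\quad m_3,\quad m_3-\tau_3 .
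\]
Exactly one of the triples
\[
(m,m_1,m_2),\ \ (-m_2,m_1,\tau_4),\ \ (-m_1,\tau_2,m_2),\ \ (-m_1,-m_2,-m_3),\ \ (m_3,\tau_2,\tau_4)
\]
consists of positive elements. It generates $m,\tau_2,\tau_4$, it settles $m_1,m_2,m_3$, and it contains each positive $m_i$. Substitute it for $(m,\tau_2,\tau_4)$. Then apply those of the moves $(m_1;\tau_5,\tau_6)$, $(m_2;\tau_1)$, $(m_3;\tau_3)$ whose first entry is positive. This settles all paths.

\subsection{The case $r\geq10$}
Let $b'$ vanish at the odd places and have positive, $\mQ$-linearly independent entries at the even places. Let $b''$ vanish at the even places, equal $1$ at $1,3,5,7,9$, and equal $1/k$ at the other odd places. For small $\epsilon>0$, the vector $b'+\epsilon b''$ lies in a fixed chamber $\sigma$. Put $\kappa(m):=m(1)+m(3)+\dots+m(9)$.

The face $\Sigma_\sigma\cap b'^\perp$ is generated by the $\tau_i$ with $i$ odd and by the basic paths with $\kappa>0$. Consider the ten basic paths with $\kappa=1$ and with value $-1$ at all odd places beyond $9$. A decomposition of one of them into generators consists of one basic path and some $\tau_i$ with $i>9$. No such $\tau_i$ can occur, because basic paths have entries $\geq-1$. So the ten paths are indecomposable. They span a space of dimension at most six, so $\Sigma_\sigma$ is not free.

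\subsection{The case $r\geq14$}
We identify $M$ with a sublattice of $\mZ^r$ as in Subsection \ref{sub:paths}. The paths become the vectors in $\{\pm1\}^r$ of sum zero. The points of $\mR_{>0}^{r-1}$ become the strictly increasing vectors in $\mR^r$ modulo constants.

Label the points of $\mathbb F_2^3$ by $0,\dots,7$ in binary notation. For $x=(x_0,\dots,x_7)\in\mR^8$ put
\begin{align*}
2l_1&:=-x_0+x_1+x_2+x_3,&2l_2&:=-x_0+x_1+x_4+x_5,&2l_3&:=x_0-x_2+x_4+x_6,\\
2l_4&:=-x_1+x_2+x_4+x_7,&2l_5&:=-x_4+x_5+x_6+x_7,&l_6&:=l_1 .
\end{align*}
Let $Q\subset\mR^r$ be the space of vectors $(x_0,-x_1,\dots,-x_7,l_1,\dots,l_6)$ followed by $(r-14)/2$ copies of $(x_0,-x_0)$. All these vectors have sum zero.

Such a vector is a path exactly when $x\in\{\pm1\}^8$ and the product of the four variables occurring in each $l_i$ is $1$. The first four conditions are independent, and the supports of the $l_i$ are affine planes in $\mathbb F_2^3$. So the solutions are the eight characters of $\mathbb F_2^3$ and their negatives. Let $v_1,\dots,v_8\in Q$ be the paths given by the characters. They are linearly independent. The vector $v:=\frac12\sum v_i$ comes from $x=(4,0,\dots,0)$ and has even entries, so $v\in M$.

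Every variable occurs in at least two of the $l_i$, and for any two variables one of $l_1,l_2,l_3$ involves exactly one of them. So every non-zero vector of $Q$ has at least three non-zero entries. Hence a general $a\in Q^\perp$ has distinct entries, and the only paths orthogonal to it are the $\pm v_i$. After permuting the coordinates of $\mR^r$, we may assume that $a$ is increasing. Choose a chamber $\sigma$ whose closure contains $a$ and on which all the $v_i$ are positive. Then $\Sigma_\sigma\cap a^\perp=\bigoplus\mN v_i$. Thus $2v\in\Sigma_\sigma$ but $v\notin\Sigma_\sigma$. \hfill$\square$

\end{document}
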